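# Convergence of Fermionic Perturbation Expansions by a Gaussian Shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the estimate of Feldman, Knörrer and Trubowitz on the abstract fermionic renormalization group map. The hypotheses are the original ones and the constants are better. The Schwinger functional is shown to be invariant under an averaged shift of the field. This gives a linear recursion for its Taylor coefficients, which is bounded by the binomial theorem.

## Table of Contents

- §I Introduction
- §II The Renormalization Group Map
  - Grassmann Functions and Gaussian Integrals
  - Seminorms
  - The main estimate
  - Substitution, Integration and Contraction
- §III The Schwinger Functional
  - Shift invariance of the Schwinger functional
  - Norm estimates on the Taylor coefficients
  - Proof of Theorem II.6
- §IV An Estimate with Two Wick Orderings
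- References
- Notation

## I. Introduction

Integrating out a Grassmann Gaussian field $\xi$ of covariance $C$ turns an even interaction $U$ into the effective interaction
$$
\Omega_C(U)(\psi)=\log\frac1Z\int e^{U(\psi+\xi)}\,d\mu_C(\xi)
$$
where $Z$ is a normalizing number. Up to a constant, the derivative of $\Omega_C(\lambda U)$ with respect to $\lambda$ is the value at $f=U(\psi+\xi)$ of the Schwinger functional
$$
\mathcal S(f)=\frac{\int f(\psi,\xi)\,e^{\lambda U(\psi+\xi)}\,d\mu_C(\xi)}{\int e^{\lambda U(\psi+\xi)}\,d\mu_C(\xi)}\tag{I.1}
$$
Feldman, Knörrer and Trubowitz [FKT2, Theorem II.28] proved that the expansion of $\Omega_C$ converges for any family of symmetric seminorms in which $C$ has a "contraction bound" and an "integral bound". The first controls one line joining two kernels. The second controls the Gaussian integral of one kernel. Nothing is assumed about products of kernels, and $C$ need not have a Gram representation.

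We prove their theorem from the identity
$$
\mathcal S(f)=\mathcal S(Tf),\qquad Tf=\iint f(\psi,\eta+\lambda CJ)\,d\mu_C(\eta)\,d\mu_C(\zeta)\tag{I.2}
$$
where $J$ is the average of the gradient of $U$ over the segment from $\psi+\xi$ to $\psi+\xi+\eta+\imath\zeta$. The shift produces no Jacobian, because $\eta+\imath\zeta$ has covariance zero. Each new vertex in $Tf$ is attached to $f$ by one explicit line, so the two bounds apply directly. If $f$ has degree $p$ in $\xi$, the term of order $\ell$ in $Tf$ has norm at most $2^{-p}\binom p\ell q^\ell$ times that of $f$, where $q$ is proportional to the norm of $U$. The binomial weights add up to one. By induction, the term of order $k$ in $\mathcal S$ has norm at most $q^k$, and the theorem follows.

The closest earlier argument is that of [FKT1, FKT2, FKT3]. The use of the Schwinger functional comes from those works. So does its invariance under $T$, written there in terms of a Wick ordered exponential (see Remark III.4). The step added here is to write $T$ as a shift, by a variant of the Cameron–Martin formula. This removes the Wick calculus and the many-vertex estimates that make up most of the original proof (see Remark III.8). Iterating (I.2) would generate trees layer by layer, as in [FMRT] and in the rooted formula of [AR], whose weakening parameters correspond to the average in $J$. Describing an interacting Grassmann measure as an invariant measure is also the idea of stochastic quantization [ABDG].

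Other convergence proofs are stated for concrete norms, under Gram or determinant hypotheses on $C$. Those of [L, AR, SW, PS] use a tree interpolation formula, a bound on the interpolated determinants and a count of trees. Those of [KMS, OS] control the nonlinear Polchinski equation, by a Hamilton–Jacobi majorant and by binary trees respectively. None of these tools is needed here.

The definitions and the main estimate (Theorem II.6) are in §II, together with a lemma that transfers the hypotheses from kernels to Grassmann functions. The proof is in §III. It relies on no result of the papers just cited. In §IV we allow a second Wick ordering. The symbols are listed after the references.

## II. The Renormalization Group Map

### II.1 Grassmann Functions and Gaussian Integrals

The setting is that of [FKT2], written in a basis. Let $A=\bigoplus_{m\ge0}A_m$ be a graded superalgebra. That is, $A$ is an associative complex algebra with unit, $A_0=\mathbb C$, $A_mA_{m'}\subset A_{m+m'}$, and $aa'=(-1)^{mm'}a'a$ for $a\in A_m$, $a'\in A_{m'}$. Let $V$ be a complex vector space, of any dimension, with basis $(e_i)$. A covariance is an antisymmetric bilinear form $C$ on $V$. We write $C_{ij}=C(e_i,e_j)$ and $\imath=\sqrt{-1}$.

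**Definition II.1** A *field* is a copy $\phi=(\phi_i)$ of the basis. A *Grassmann function* of finitely many fields is an element of the graded tensor product $A\otimes\bigwedge(V\oplus\cdots\oplus V)$, with one copy of $V$ for each field. Its parity counts both the degree in $A$ and the degree in the fields. The derivative $\partial/\partial\phi_i$ is the odd derivation, acting from the left, that sends $\phi_i$ to $1$ and annihilates $A$ and all other generators.

A Grassmann function involves only finitely many generators, so all sums over indices below are finite. Even functions commute with all functions.

The Gaussian integral over a field $\phi$ is linear over the functions that do not depend on $\phi$, and is given by $\int\phi_{i_1}\cdots\phi_{i_n}\,d\mu_C(\phi)=\mathrm{Pf}\,[C_{i_ki_l}]$. It maps $1$ to $1$ and preserves parity. Integrals over different fields commute. The row expansion of the Pfaffian is the integration by parts formula
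$$
\int\phi_i\,g\,d\mu_C(\phi)=\sum_jC_{ij}\int\frac{\partial g}{\partial\phi_j}\,d\mu_C(\phi)\tag{II.1}
$$
Wick ordering is the map
$$
{:}W{:}_C\,(\psi)=\int W(\psi+\imath\zeta)\,d\mu_C(\zeta)\tag{II.2}
$$
It multiplies $e^{\sum\psi_i\chi_i}$ by $e^{\frac12\sum\chi_iC_{ij}\chi_j}$, which is the definition used in [FKT2]. We usually omit the subscript $C$.

**Definition II.2** Let $U$ be an even Grassmann function of one field. Define $\Omega_n(U)$ by the identity of formal power series in $\lambda$
$$
\sum_{n\ge1}\lambda^n\,\Omega_n(U)(\psi)=\log\frac1{Z(\lambda)}\int e^{\lambda U(\psi+\xi)}\,d\mu_C(\xi)
$$
where $Z(\lambda)=1+O(\lambda)$ is the component in $A_0$ of $\int e^{\lambda U(\xi)}d\mu_C(\xi)$. Each $\Omega_n$ is a homogeneous polynomial map of degree $n$. The *renormalization group map* is the formal Taylor series $\Omega_C=\sum_{n\ge1}\Omega_n$.

### II.2 Seminorms

**Definition II.3**

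(i) For $d\ge0$, let $\mathfrak N_d$ be the set of formal power series $X=\sum_{\delta\in\mathbb N_0^d}X_\delta\,t^\delta$ with coefficients in $[0,\infty]$. It is ordered coefficientwise, and $0\cdot\infty=\infty$. Addition and multiplication are monotone. If $X_{\mathbf 0}<1$, then $\frac1{1-X}$ is the series $\sum_{n\ge0}X^n$.

(ii) A *family of symmetric seminorms* consists of maps $\|\cdot\|:A_m\otimes V^{\otimes n}\to\mathfrak N_d$, for $m,n\ge0$, that are subadditive, absolutely homogeneous, invariant under permutations of the $n$ tensor factors, and zero when $m=n=0$.

Fix such a family. We view $F\in A_m\otimes V^{\otimes n}$ as a finitely supported $A_m$-valued function of $n$ indices, and call its arguments *slots*. For fields $\phi^1,\dots,\phi^n$, not necessarily distinct, set
$$
F[\phi^1,\dots,\phi^n]=\sum_{i_1,\dots,i_n}F(i_1,\dots,i_n)\,\phi^1_{i_1}\cdots\phi^n_{i_n}
$$
Call a Grassmann function *homogeneous* if it has a definite degree in $A$ and in each field. Once the fields are listed in a fixed order, such a function equals $F[\phi^1,\dots,\phi^n]$ for exactly one $F$ that is antisymmetric in each group of slots carrying the same field. This $F$ is its *kernel*.

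**Definition II.4** Give each field $\phi$ a weight $w(\phi)>0$. If $f=F[\phi^1,\dots,\phi^n]$ is homogeneous with kernel $F$, set
$$
|f|=w(\phi^1)\cdots w(\phi^n)\,\|F\|
$$
For general $f$, let $|f|$ be the sum of these quantities over its homogeneous components. If $f$ depends on a single field, of weight $r$, we write $|f|_r$.

The map $|\cdot|$ is subadditive and vanishes on complex constants. For every tensor $F$, antisymmetric or not,
$$
\big|F[\phi^1,\dots,\phi^n]\big|\le w(\phi^1)\cdots w(\phi^n)\,\|F\|\tag{II.3}
$$
because the kernel of $F[\phi^1,\dots,\phi^n]$ is a signed average of permutations of $F$.

### II.3 The main estimate

**Definition II.5**

(i) An element $\mathfrak c\in\mathfrak N_d$ with $0<\mathfrak c_{\mathbf 0}<\infty$ is a *contraction bound* for $C$ if $\|F\circ G\|\le\mathfrak c\,\|F\|\,\|G\|$ for all $F\in A_m\otimes V^{\otimes n}$ and $G\in A_{m'}\otimes V^{\otimes n'}$ with $n,n'\ge1$. Here
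$$
(F\circ G)(i_2,\dots,i_n,j_2,\dots,j_{n'})=\sum_{i,j}C_{ij}\,F(i,i_2,\dots,i_n)\,G(j,j_2,\dots,j_{n'})
$$

(ii) A number $b>0$ is an *integral bound* for $C$ if $\|I_pF\|\le(b/2)^p\,\|F\|$ for all $F\in A_m\otimes V^{\otimes n}$ and $p\le n$. Here
$$
(I_pF)(i_{p+1},\dots,i_n)=\sum_{i_1,\dots,i_p}F(i_1,\dots,i_n)\int\phi_{i_1}\cdots\phi_{i_p}\,d\mu_C(\phi)
$$

(iii) For a function $f$ of one field and $\alpha\ge1$, set $N(f;\alpha)=\frac{\mathfrak c}{b^2}\,|f|_{\alpha b}$.

In [FKT2], any slot of $F$ may be contracted with any slot of $G$. Since the seminorms are symmetric, that condition is equivalent to (i).

**Theorem II.6** *Suppose that $C$ has contraction bound $\mathfrak c$ and integral bound $b$ for a family of symmetric seminorms, and let $\alpha\ge1$. For every even $W$ and every $n\ge1$,*
$$
N\big(\Omega_n({:}W{:});\alpha\big)\le\frac{N(W;7\alpha)^n}{n\,\alpha^{2n-2}}\tag{II.4}
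$$
*On the set of even $W$ with $N(W;7\alpha)_{\mathbf 0}<\alpha^2$, the series $\Omega_C({:}W{:})$ converges, its sum is analytic in $W$, and*
$$
N\big(\Omega_C({:}W{:})-W;\alpha\big)\le\frac1{2\alpha^2}\,\frac{N(W;7\alpha)^2}{1-\frac1{\alpha^2}N(W;7\alpha)}\tag{II.5}
$$

Convergence and analyticity refer to the seminorm $N(\cdot\,;7\alpha)_{\mathbf 0}$ on the domain and $N(\cdot\,;\alpha)_{\mathbf 0}$ on the range, with sums taken in the completion. The series also converges absolutely in every seminorm $N(\cdot\,;\alpha)_\delta$ for which the right side of (II.5) has a finite coefficient. The proof is completed in §III.3.

**Remark II.7** Theorem II.28 of [FKT2] asserts, under the same assumptions on $C$, convergence and analyticity for $N(W;8\alpha)_{\mathbf 0}<\alpha^2/4$, with
$$
N\big(\Omega_C({:}W{:})-W;\alpha\big)\le\frac2{\alpha^2}\,\frac{N(W;8\alpha)^2}{1-\frac4{\alpha^2}N(W;8\alpha)}
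$$
Since $N(W;7\alpha)\le N(W;8\alpha)$, it is contained in Theorem II.6.

### II.4 Substitution, Integration and Contraction

The assumptions on $C$ enter the proof only through the next lemma. The functions in it may depend on any number of fields, and may have fields in common.

**Lemma II.8**

*(i) Substituting a linear combination $\sum_\chi z_\chi\chi$ of fields for the field $\phi$ does not increase $|f|$, provided that $\sum_\chi|z_\chi|\,w(\chi)\le w(\phi)$. In particular, for a function $U$ of one field, $\big|U(\sum_\chi z_\chi\chi)\big|\le|U|_\rho$ with $\rho=\sum_\chi|z_\chi|\,w(\chi)$.*

*(ii) If $b$ is an integral bound for $C$ and $w(\phi)\ge b/2$, then $\big|\int f\,d\mu_C(\phi)\big|\le|f|$.*

*(iii) Let $\mathfrak c$ be a contraction bound for $C$. If $f$ has degree exactly $p$ in $\phi$ and $g$ has degree exactly $p'$ in $\chi$, then*
$$
\Big|\sum_{i,j}C_{ij}\,\frac{\partial f}{\partial\phi_i}\,\frac{\partial g}{\partial\chi_j}\Big|\le\frac{p\,p'}{w(\phi)\,w(\chi)}\ \mathfrak c\,|f|\,|g|
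$$

**Proof:** Since $|\cdot|$ is subadditive, and additive over homogeneous components, we may take $f=F[\phi^1,\dots,\phi^n]$ homogeneous, with kernel $F\in A_m\otimes V^{\otimes n}$. By symmetry of the seminorms, we may assume that $\phi$ occupies exactly the first $p$ slots.

(i) Expand multilinearly in these $p$ slots and apply (II.3) to each term. The factor $w(\phi)^p$ in $|f|$ is replaced by $\big(\sum_\chi|z_\chi|\,w(\chi)\big)^p$.

(ii) The integral is $(I_pF)[\phi^{p+1},\dots,\phi^n]$. The factor $w(\phi)^p$ is replaced by at most $(b/2)^p$.

(iii) We may assume that $p,p'\ge1$, and that $g=G[\chi^1,\dots,\chi^{n'}]$ is homogeneous with kernel $G$ and with $\chi$ in the first $p'$ slots. As $F$ is antisymmetric in its first $p$ slots,
$$
\frac{\partial f}{\partial\phi_i}=(-1)^m\,p\sum_{i_2,\dots,i_n}F(i,i_2,\dots,i_n)\,\phi^2_{i_2}\cdots\phi^n_{i_n}
$$
and similarly for $g$. Moving the coefficients of $G$ to the left of the $n-1$ generators gives one overall sign. So the sum to be estimated is $\pm\,pp'\,(F\circ G)[\phi^2,\dots,\phi^n,\chi^2,\dots,\chi^{n'}]$. Apply (II.3) and the contraction bound. ∎

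Apply parts (i) and (ii) to (II.2), with $w(\psi)=r$ and $w(\zeta)=b/2$. This gives
$$
|{:}W{:}|_r\le|W|_{r+b/2}\tag{II.6}
$$

## III. The Schwinger Functional

### III.1 Shift invariance of the Schwinger functional

Fix an even Grassmann function $U$ of one field. The denominator of (I.1) is a formal power series $1+O(\lambda)$ with even coefficients. So (I.1) defines a formal power series
$$
\mathcal S(f)=\sum_{k\ge0}\lambda^k\,\mathcal S_k(f)
$$
in which each $\mathcal S_k$ is a linear map from functions of $\psi,\xi$ to functions of $\psi$.

We use three more fields, $\eta$, $\zeta$ and $\theta$. For a Grassmann function $g(\psi,\xi,\eta,\theta)$ set
$$
E(g)=\iint g(\psi,\xi,\eta,\eta+\imath\zeta)\,d\mu_C(\eta)\,d\mu_C(\zeta)
$$
Derivatives inside $E(\cdots)$ are taken before the substitution $\theta=\eta+\imath\zeta$.

**Lemma III.1**

*(i) $E(\theta_i\,g)=\sum_jC_{ij}\,E\big(\frac{\partial g}{\partial\eta_j}\big)$ for every $g(\psi,\xi,\eta,\theta)$.*

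*(ii) If $g(\theta)$ does not depend on $\eta$ or $\zeta$, then $\iint g(\eta+\imath\zeta)\,d\mu_C(\eta)\,d\mu_C(\zeta)=g(0)$.*

**Proof:** (i) The factor $\theta_i$ becomes $\eta_i+\imath\zeta_i$. By (II.1) and the chain rule, the two terms contribute
$$
\sum_jC_{ij}\,E\Big(\frac{\partial g}{\partial\eta_j}+\frac{\partial g}{\partial\theta_j}\Big)\qquad\text{and}\qquad\imath^2\sum_jC_{ij}\,E\Big(\frac{\partial g}{\partial\theta_j}\Big)
$$

(ii) Write $g(\theta)-g(0)=\sum_i\theta_i\,g_i(\theta)$ and apply part (i). ∎

**Definition III.2** Let $\partial_iU$ be the derivative of $U$ with respect to the $i^{\rm th}$ generator of its field. Set
$$
J_i=\int_0^1(\partial_iU)(\psi+\xi+s\theta)\,ds\qquad\qquad D=\sum_{i,j}C_{ij}\,J_j\,\frac{\partial}{\partial\eta_i}
$$
The integrand is a polynomial in $s$. For a Grassmann function $f(\psi,\xi)$ set
$$
T_\ell f=\frac1{\ell!}\,E\big(D^\ell f(\psi,\eta)\big)\qquad\qquad Tf=\sum_{\ell\ge0}\lambda^\ell\,T_\ell f
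$$

Each $T_\ell f$ is again a function of $\psi$ and $\xi$. The $J_i$ are odd and do not depend on $\eta$. By Taylor's formula, $T$ is therefore the operator of (I.2).

**Theorem III.3** *For every Grassmann function $f(\psi,\xi)$, we have $\mathcal S(f)=\mathcal S(Tf)$ as formal power series in $\lambda$.*

**Proof:** By the fundamental theorem of calculus,
$$
K:=U(\psi+\xi+\theta)-U(\psi+\xi)=\sum_j\theta_j\,J_j
$$
Since $\partial/\partial\eta_i$ anticommutes with $J_j$, and $C$ is antisymmetric, Lemma III.1.i gives
$$
E(Kg)=\sum_{i,j}C_{ji}\,E\Big(\frac{\partial}{\partial\eta_i}(J_j\,g)\Big)=\sum_{i,j}C_{ij}\,E\Big(J_j\,\frac{\partial g}{\partial\eta_i}\Big)=E(Dg)\tag{III.1}
$$
for every $g(\psi,\xi,\eta,\theta)$. As $K$ is even and does not depend on $\eta$, multiplication by $K$ commutes with $D$. Iterating (III.1) gives $E(K^\ell g)=E(D^\ell g)$, so that
$$
Tf=E\big(e^{\lambda K}f(\psi,\eta)\big)\tag{III.2}
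$$
Multiply by $e^{\lambda U(\psi+\xi)}$ and integrate over $\xi$:
$$
\begin{aligned}
\int(Tf)\,e^{\lambda U(\psi+\xi)}\,d\mu_C(\xi)
&=\iiint f(\psi,\eta)\,e^{\lambda U(\psi+\eta+\xi+\imath\zeta)}\,d\mu_C(\xi)\,d\mu_C(\zeta)\,d\mu_C(\eta)\\
&=\int f(\psi,\eta)\,e^{\lambda U(\psi+\eta)}\,d\mu_C(\eta)
\end{aligned}
$$
The second equality is Lemma III.1.ii for the pair $\xi,\zeta$. Now divide by the denominator of (I.1). ∎

**Remark III.4** By (II.2), the $\zeta$ integral in (III.2) Wick orders $e^{\lambda U(\psi+\xi+\eta)-\lambda U(\psi+\xi)}$ in the field $\eta$. Hence $T-T_0$ is the operator $R$ of [FKT1, FKT2]. With $T$ in the form (III.2), Theorem III.3 is equation (III.1) of [FKT2], and the last display above is essentially its derivation there. What shortens the estimates is the replacement of $K$ by the first order operator $D$.

### III.2 Norm estimates on the Taylor coefficients

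Let $C$ have contraction bound $\mathfrak c$ and integral bound $b$. Fix $r>0$ and $h\ge b/2$. Choose the weights
$$
w(\psi)=r\qquad\qquad w(\eta)=w(\zeta)=h\qquad\qquad w(\xi)=w(\theta)=2h
$$
and set
$$
q=\frac{\mathfrak c}{h^2}\,|U|_{r+5h}\ \in\ \mathfrak N_d
$$

**Lemma III.5** *Let $f(\psi,\xi)$ have degree exactly $p$ in $\xi$. Then $T_\ell f=0$ for $\ell>p$, and*
$$
|T_\ell f|\le2^{-p}\binom p\ell\,q^\ell\,|f|\qquad\text{for }0\le\ell\le p
$$

**Proof:** Set $H=\sum_j\zeta_jJ_j$, so that $J_j=\partial H/\partial\zeta_j$. The part of $U(\psi+\xi+\theta+\zeta)$ of degree one in $\zeta$ is $\sum_j\zeta_j\,(\partial_jU)(\psi+\xi+\theta)$. One obtains $H$ from it by dividing the component of degree $k$ in $\theta$ by $k+1$, for each $k$. Therefore, by Lemma II.8.i,
$$
|H|\le|U(\psi+\xi+\theta+\zeta)|\le|U|_{r+5h}
$$
If $g(\psi,\xi,\eta,\theta)$ has degree exactly $n\ge1$ in $\eta$, Lemma II.8.iii gives
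$$
|Dg|=\Big|\sum_{i,j}C_{ji}\,\frac{\partial H}{\partial\zeta_j}\,\frac{\partial g}{\partial\eta_i}\Big|\le\frac n{h^2}\,\mathfrak c\,|H|\,|g|\le n\,q\,|g|\tag{III.3}
$$
The operator $D$ lowers the degree in $\eta$ by one, and $|f(\psi,\eta)|=2^{-p}|f|$. So $D^\ell f(\psi,\eta)$ vanishes for $\ell>p$, while for $\ell\le p$
$$
|D^\ell f(\psi,\eta)|\le p(p-1)\cdots(p-\ell+1)\,q^\ell\,2^{-p}\,|f|
$$
Finally, $w(\theta)=w(\eta)+w(\zeta)$ and $h\ge b/2$. Hence $|E(g)|\le|g|$ for all $g$, by parts (i) and (ii) of Lemma II.8. ∎

**Proposition III.6** *For all $k\ge0$ and all Grassmann functions $f(\psi,\xi)$,*
$$
|\mathcal S_k(f)|\le q^k\,|f|
$$

**Proof:** We use induction on $k$. Since $\mathcal S_0(f)=\int f\,d\mu_C(\xi)$, the case $k=0$ is Lemma II.8.ii.

Let $k\ge1$. We may assume that $f$ has degree exactly $p$ in $\xi$. The function $T_0f=\int f(\psi,\eta)\,d\mu_C(\eta)$ does not depend on $\xi$. Hence $\mathcal S(T_0f)=T_0f$, and $\mathcal S_k(T_0f)=0$. Comparing the coefficients of $\lambda^k$ in Theorem III.3, we find
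$$
\mathcal S_k(f)=\sum_{\ell=1}^k\mathcal S_{k-\ell}(T_\ell f)
$$
By the induction hypothesis and Lemma III.5,
$$
|\mathcal S_k(f)|\le\sum_{\ell=1}^{\min(k,p)}q^{k-\ell}\,2^{-p}\binom p\ell\,q^\ell\,|f|\le q^k\,|f|
$$
∎

**Corollary III.7** *For all even $U$, all $r>0$, $h\ge b/2$ and $n\ge1$,*
$$
|\Omega_n(U)|_r\le\frac1n\,\Big(\frac{\mathfrak c}{h^2}\Big)^{n-1}\,\big(|U|_{r+5h}\big)^n
$$

**Proof:** Differentiate the identity of Definition II.2 with respect to $\lambda$. This shows that $n\,\Omega_n(U)$ and $\mathcal S_{n-1}\big(U(\psi+\xi)\big)$ differ by a complex constant. By Lemma II.8.i, $|U(\psi+\xi)|\le|U|_{r+2h}\le|U|_{r+5h}$. Apply Proposition III.6. ∎

### III.3 Proof of Theorem II.6

Take $U={:}W{:}$ and $r=h=\alpha b$. By (II.6), $|U|_{6\alpha b}\le|W|_{7\alpha b}$. So Corollary III.7 gives
$$
N\big(\Omega_n({:}W{:});\alpha\big)\le\frac{\mathfrak c}{b^2}\cdot\frac1n\Big(\frac{\mathfrak c}{\alpha^2b^2}\Big)^{n-1}\big(|W|_{7\alpha b}\big)^n=\frac{N(W;7\alpha)^n}{n\,\alpha^{2n-2}}
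$$
which is (II.4).

Consider the constant coefficient of (II.4). It says that the homogeneous polynomial map $W\mapsto\Omega_n({:}W{:})$ is bounded. By polarization, so is the associated symmetric $n$-linear map. It also shows that the series converges absolutely and uniformly on each ball $N(W;7\alpha)_{\mathbf 0}\le\rho\,\alpha^2$ with $\rho<1$. The sum is thus a convergent power series, and is analytic, on the open ball of radius $\alpha^2$.

Up to a complex constant, the first term of the series is
$$
\int{:}W{:}(\psi+\xi)\,d\mu_C(\xi)=\iint W(\psi+\xi+\imath\zeta)\,d\mu_C(\xi)\,d\mu_C(\zeta)=W(\psi)
$$
by Lemma III.1.ii. The remaining terms obey, in $\mathfrak N_d$,
$$
\sum_{n\ge2}N\big(\Omega_n({:}W{:});\alpha\big)\le\frac{N(W;7\alpha)^2}{2\alpha^2}\sum_{k\ge0}\Big(\frac{N(W;7\alpha)}{\alpha^2}\Big)^k
$$
This proves (II.5), and absolute convergence in each coefficient for which the right side is finite. ∎

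**Remark III.8** Both this proof and that of [FKT2] use the elementary rules of Lemma II.8 and the invariance of $\mathcal S$. In addition, the proof in [FKT2] uses

- a determinant identity that extracts one line from a pair of Wick monomials (Lemmas A.1 and II.13 there),
- bounds on integrals of partially Wick ordered functions (Lemmas II.29.ii and II.31),
- an estimate for attaching $\ell$ vertices simultaneously (Propositions II.33 and III.7),
- a Wick reordering of the operator $R$ (Propositions A.2 and III.5),
- a Neumann series, estimated in a second family of seminorms (Lemma III.8, Corollary III.9 and §III.3).

Here their place is taken by the one-vertex identity (III.1), the one-vertex inequality (III.3), and an induction based on $\sum_\ell\binom p\ell=2^p$.

## IV. An Estimate with Two Wick Orderings

Corollary III.7 holds for any even interaction, so other Wick orderings only change the radii. As an example, we obtain [FKT2, Theorem IV.1] with $8\alpha$ in place of $32\alpha$.

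**Theorem IV.1** *Let $C$ be as in Theorem II.6, let $C'$ be another covariance with integral bound $b$, and let $\alpha\ge1$. Suppose that $W$ is even and $N(W;8\alpha)_{\mathbf 0}<\alpha^2$. Then the series $W'$ defined by ${:}W'{:}_{C'}=\Omega_C({:}W{:}_{C+C'})$ converges, and*
$$
N(W'-W;\alpha)\le\frac1{2\alpha^2}\,\frac{N(W;8\alpha)^2}{1-\frac1{\alpha^2}N(W;8\alpha)}
$$

**Proof:** Set $U={:}W{:}_{C+C'}$. The action of Wick ordering on exponentials shows that $U$ is obtained from $W$ by ordering first with respect to $C'$ and then with respect to $C$. By Lemma III.1.ii, convolution with $d\mu_{C'}$ inverts Wick ordering with respect to $C'$. So the term of order $n$ in $W'$ is
$$
W'_n(\psi)=\int\Omega_n(U)(\psi+\xi)\,d\mu_{C'}(\xi)
$$
and $W'_1-W$ is a complex constant.

Take $r=\alpha b+b/2$ and $h=\alpha b$. Parts (i) and (ii) of Lemma II.8 give $|W'_n|_{\alpha b}\le|\Omega_n(U)|_r$. Two applications of (II.6) give $|U|_{r+5h}\le|W|_{6\alpha b+3b/2}\le|W|_{8\alpha b}$. By Corollary III.7,
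$$
N(W'_n;\alpha)\le\frac{N(W;8\alpha)^n}{n\,\alpha^{2n-2}}
$$
Sum over $n\ge2$. ∎

## Notation

| Symbol | Description | Reference |
|---|---|---|
| ${:}W{:}_C$ | Wick ordering | (II.2) |
| $\Omega_C,\ \Omega_n$ | renormalization group map and its term of order $n$ | Definition II.2 |
| $\mathfrak N_d$ | set in which the seminorms take values | Definition II.3 |
| $F[\phi^1,\dots,\phi^n]$ | Grassmann function built from the tensor $F$ | after Definition II.3 |
| $w(\phi),\ \lvert f\rvert,\ \lvert f\rvert_r$ | weights and weighted seminorms | Definition II.4 |
| $\mathfrak c,\ b$ | contraction bound and integral bound | Definition II.5 |
| $N(f;\alpha)$ | $\mathfrak c\,b^{-2}\,\lvert f\rvert_{\alpha b}$ | Definition II.5 |
| $\mathcal S,\ \mathcal S_k$ | Schwinger functional and its term of order $k$ | (I.1), §III.1 |
| $E$ | integral over $\eta,\zeta$ with $\theta=\eta+\imath\zeta$ | before Lemma III.1 |
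| $J,\ D$ | averaged gradient of $U$ and generator of the shift | Definition III.2 |
| $T,\ T_\ell$ | averaged shift and its term of order $\ell$ | Definition III.2 |
| $q$ | $\mathfrak c\,h^{-2}\,\lvert U\rvert_{r+5h}$ | before Lemma III.5 |
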